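\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.85\linewidth}{\textsc{#1}\\[.8ex]
\begin{tabular}{rl}\emph{Input:} & #2\\ \emph{Question:} & #3\end{tabular}}}\end{center}}

\title{Dually Conformal Hypergraphs:\\ Recognition with One Hyperedge per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is dually conformal if its minimal transversals are the maximal cliques of a graph.
Boros, Gurvich, Milani\v{c}, and Uno proved that, for fixed $k$, this property can be recognized in time $\OO(|E||V|^2\Delta^2+|E||V|^k)$ for a hypergraph $(V,E)$ of dimension at most $k$ and maximum degree $\Delta$.
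We give a simpler, self-contained proof, which selects one hyperedge for each vertex and checks a single condition on the selection.
The running time becomes $\OO(|E|^2+|V|^k)$.
We also give a direct proof of their theorem on minimal clique transversals of size at least $k$, with time $\OO(|V|^{2k-2})$ in place of $\OO(|V|^{3k-3})$.
Finally, we show that recognizing dual conformality is {\sf co-NP}-complete when the dimension is unbounded.
\end{abstract}

\section{Introduction}

A hypergraph is \emph{conformal} if every set of vertices that pairwise share a hyperedge lies in a single hyperedge.
The \emph{dual} $\HH^d$ of a hypergraph $\HH$ consists of the minimal sets that meet all hyperedges of $\HH$, and $\HH$ is \emph{dually conformal} if $\HH^d$ is conformal (see Berge~\cite{Berge} for background).
Conformality can be tested in polynomial time by a criterion of Gilmore~\cite{Gilmore}; see Schirneck~\cite{Schirneck} for a recent algorithm.
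This does not give an efficient test for dual conformality, because $\HH^d$ may be exponentially larger than $\HH$.

The study of dually conformal hypergraphs was begun by Boros, Gurvich, Milani\v{c}, and Uno~\cite{BGMU} and continued by the same authors with Tikhanovsky~\cite{BGMTU}.
The main theorem of~\cite{BGMU}, Theorem~5.3 there,\footnote{Statement numbers refer to the arXiv version of~\cite{BGMU}.} says that for fixed $k$, dual conformality of a hypergraph $(V,E)$ with hyperedges of size at most $k$ and maximum degree $\Delta$ can be decided in time
\begin{equation}\label{eq:old}
\OO(|E||V|^2\Delta^2+|E||V|^k).
\end{equation}
Its proof, the only one we know of, examines the maximal cliques of the graph $G$ in which two vertices are adjacent when they share a minimal transversal.
Such a clique can fail to be a minimal transversal in two ways, and each has its own algorithm.
Cliques that miss a hyperedge are found with a test for clique transversals.
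Once these are excluded, non-minimal transversals are found by solving a promise problem.

Our proof starts from a criterion of Boros, Gurvich, and Hammer~\cite{BGH}: a set $S$ extends to a minimal transversal exactly when hyperedges $e_v$, $v\in S$, can be chosen so that the union of the sets $e_v\setminus\{v\}$ contains no hyperedge.
In general the choice depends on $S$.
We show that \emph{in a dually conformal hypergraph, one choice works for all cliques of $G$ at once}: take for $e_v$ any hyperedge with the fewest neighbors of $v$.
Once the choice is fixed, only cliques of size at most $k$ need checking, since a hyperedge covered by some of the sets $e_v\setminus\{v\}$ is covered by at most $k$ of them.
The argument uses no maximal cliques, clique transversals, case distinction, or promise problem.
It gives the running time $\OO(|E|^2+|V|^k)$, which saves a factor of at least $|E|$ over~\eqref{eq:old}.

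Three ideas come from~\cite{BGMU}: computing $G$ from the above criterion (Proposition~3.8 there), the fact that in a dually conformal hypergraph no neighborhood in $G$ is a transversal (one direction of Lemma~3.13), and shrinking a witness to one vertex per element of a small set (as in Lemma~4.2).
We prove everything that the algorithm needs, including the criterion.

The second main result of~\cite{BGMU} concerns a problem of Milani\v{c} and Uno~\cite{MU}: for fixed $k\ge2$, one can decide in time $\OO(|V|^{3k-3})$ whether a graph has a minimal clique transversal of size at least $k$.
Gollin, Hanaka, K\"ohler, Milani\v{c}, and Uno~\cite{GHKMU} have since shown this problem to be {\sf W[1]}-hard in $k$.
We give a direct proof, with time $\OO(|V|^{2k-2})$.
We also show that recognizing dual conformality is {\sf co-NP}-complete in general, as asked in~\cite[Question~1]{BGMU}.

\subsection*{Structure of the paper}

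Sections~\ref{sec:prelim} and~\ref{sec:bounded} contain the entire proof of the main theorem.
Section~\ref{sec:uct} treats clique transversals and Section~\ref{sec:hard} treats unbounded dimension; neither is used in that proof.
Section~\ref{sec:discussion} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

A \emph{hypergraph} $\HH=(V,E)$ consists of a finite nonempty set $V$ of \emph{vertices} and a set $E$ of nonempty subsets of $V$, its \emph{hyperedges}.
As in~\cite{BGMU}, every vertex of an input hypergraph lies in a hyperedge; this assumption is not used in the present section.
The \emph{dimension} of $\HH$ is the largest size of a hyperedge, and the \emph{maximum degree} $\Delta$ is the largest number of hyperedges through one vertex.
Running times refer to the usual random access machine.

A set of vertices is a \emph{transversal} if it meets every hyperedge, a \emph{subtransversal} if it lies in an inclusion-minimal transversal, and \emph{independent} if it contains no hyperedge.
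A set is independent exactly when its complement is a transversal, which gives the following.

\begin{observation}\label{obs:independent}
A set is independent if and only if some minimal transversal avoids it.
\end{observation}

The \emph{co-occurrence graph} $G(\HH^d)$ has vertex set $V$, and its edges are the subtransversals of size two.
Every subtransversal is thus a clique of this graph.
By definition, $\HH$ is \emph{dually conformal} if, conversely, every clique of $G(\HH^d)$ is a subtransversal.
We write $N(v)$ for the set of neighbors of a vertex $v$ in a graph, so $v\notin N(v)$.

\subsection{Subtransversals}

\begin{lemma}[Boros, Gurvich, and Hammer~\cite{BGH}]\label{lem:sub}
A set $S\subseteq V$ is a subtransversal if and only if there are hyperedges $e_v$, $v\in S$, such that $\bigcup_{v\in S}(e_v\setminus\{v\})$ is independent.
Any such hyperedges satisfy $v\in e_v$.
\end{lemma}

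\begin{proof}
Let $T\supseteq S$ be a minimal transversal.
For each $v\in S$, minimality gives a hyperedge $e_v$ disjoint from $T\setminus\{v\}$.
Then $T$ avoids the union, which is therefore independent.
Conversely, if the union is independent, some minimal transversal $T$ avoids it.
For each $v\in S$, the set $T$ meets $e_v$ and can do so only in $v$.
Hence $v\in T\cap e_v$.
\end{proof}

\subsection{Testing independence}

\begin{observation}\label{obs:table}
Fix $k$ and let $\HH$ have dimension at most $k$.
After $\OO(|V|^k)$ preprocessing time, any set $X$ of bounded size can be tested for independence in constant time.
\end{observation}

\begin{proof}
In an array indexed by $V^k$, mark for each hyperedge one tuple that lists its vertices, with repetitions if necessary.
Then $X$ is independent if and only if no tuple in $X^k$ is marked.
\end{proof}

\section{Dual conformality in bounded dimension}\label{sec:bounded}

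We consider the following problem from~\cite{BGMU}.

\problem{Dual Conformality}{A hypergraph $\HH=(V,E)$.}{Is $\HH$ dually conformal?}

\subsection{A characterization}

\begin{theorem}\label{thm:char}
Let $\HH$ be a hypergraph of dimension at most $k$ and let $G=G(\HH^d)$.
For each vertex $v$, let $e_v$ be any hyperedge containing the fewest neighbors of $v$ in $G$, and put
\[
P(S)=\bigcup_{v\in S}(e_v\setminus\{v\})\qquad\text{for } S\subseteq V.
\]
Then $\HH$ is dually conformal if and only if $P(S)$ is independent for every clique $S$ of $G$ with $|S|\le k$.
\end{theorem}

\begin{proof}
Suppose that the condition holds, and let $S$ be a clique of any size.
A hyperedge contained in $P(S)$ has at most $k$ vertices, so it would be contained in $P(S')$ for some $S'\subseteq S$ with $|S'|\le k$, contrary to the condition.
Thus $P(S)$ is independent, and $S$ is a subtransversal by Lemma~\ref{lem:sub}.

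Conversely, suppose that $\HH$ is dually conformal.
No set $N(v)$ contains a minimal transversal $T$, since the clique $T\cup\{v\}$ would then lie in a minimal transversal properly containing $T$.
So some hyperedge avoids $N(v)$, and by its choice $e_v$ does.
Now let $S$ be a clique and let $T\supseteq S$ be a minimal transversal.
For each $v\in S$ we have $T\setminus\{v\}\subseteq N(v)$, so $T$ avoids $e_v\setminus\{v\}$.
Hence $T$ avoids $P(S)$, and $P(S)$ is independent.
\end{proof}

\subsection{The algorithm}

Since $|E|\le|V|\Delta$, the next statement contains the main theorem of~\cite{BGMU}, with its bound~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, \textsc{Dual Conformality} can be solved in time $\OO(|E|^2+|V|^k)$ on hypergraphs $(V,E)$ of dimension at most $k$.
\end{theorem}

\begin{proof}
After the preprocessing of Observation~\ref{obs:table}, proceed as follows.
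\begin{enumerate}
\item For all $e,f\in E$ and all distinct $u\in e$ and $v\in f$, make $u$ and $v$ adjacent if the set $(e\setminus\{u\})\cup(f\setminus\{v\})$ is independent.
By Lemma~\ref{lem:sub}, this yields the adjacency matrix of $G=G(\HH^d)$.
\item For each $v\in V$, find a hyperedge $e_v$ containing the fewest neighbors of $v$.
\item Accept if and only if $P(S)$ is independent for every clique $S$ of $G$ with $|S|\le k$.
\end{enumerate}
The answer is correct by Theorem~\ref{thm:char}.
All tested sets have at most $k^2$ vertices, so the steps take time $\OO(|V|^2+|E|^2)$, $\OO(|V||E|)$, and $\OO(|V|^k)$, respectively.
The bound follows from $|V|\le k|E|$.
\end{proof}

\begin{remark}
The array is needed only for the improved bound.
Testing independence by scanning $E$ gives time $\OO(|E|^3+|E||V|^k)$, still within~\eqref{eq:old}, and space $\OO(|V|^2+|E|)$.
\end{remark}

\begin{remark}
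If one hyperedge contains another, a vertex may lie in no minimal transversal.
Under our definition, as in~\cite[Observation~3.2]{BGMU}, such a hypergraph is not dually conformal.
To disregard these vertices instead, find them by Lemma~\ref{lem:sub} with $|S|=1$ and delete them from $G$.
Both proofs remain the same.
\end{remark}

\section{The upper clique transversal number}\label{sec:uct}

A \emph{clique transversal} of a graph $G$ is a set of vertices meeting every maximal clique.
The largest size of an inclusion-minimal one is denoted by $\tau_c^+(G)$.

\problem{$k$-Upper Clique Transversal}{A graph $G$ with nonempty vertex set $V$.}{Is $\tau_c^+(G)\ge k$?}

The following strengthens~\cite[Theorem~4.1]{BGMU}.

\begin{theorem}\label{thm:uct}
For every fixed $k\ge2$, \textsc{$k$-Upper Clique Transversal} can be solved in time $\OO(|V|^{2k-2})$.
\end{theorem}

Let $F$ be the family of all clique transversals of $G$ with fewer than $k$ vertices, and let $\HH=(V,F)$.
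Here $F$ need not cover $V$.
Every clique transversal contains a minimal one, and a minimal one is independent in $\HH$ exactly when it has at least $k$ vertices.
So $\tau_c^+(G)\ge k$ if and only if some clique transversal is independent in $\HH$.
The next lemma shows that a short list of candidates suffices.
It is analogous to the consensus method of Blake and Quine for Boolean functions (see~\cite{CH}).

\begin{lemma}\label{lem:uct}
We have $\tau_c^+(G)\ge k$ if and only if one of the following sets is independent in $\HH$:
\begin{enumerate}[(i)]
\item $V\setminus N(v)$, where $v\in V$;
\item $(e\setminus\{u\})\cup(f\setminus\{v\})$, where $e,f\in F$, and $u\in e$ and $v\in f$ are distinct and nonadjacent in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
All listed sets are clique transversals: a maximal clique avoiding a set of type~(i) could be extended by $v$, and one avoiding a set of type~(ii) would contain both $u$ and $v$.
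So if one of them is independent, then $\tau_c^+(G)\ge k$.

Suppose that none is independent, and let $T$ be a minimal transversal of $\HH$.
By Lemma~\ref{lem:sub} and the sets of type~(ii), no two nonadjacent vertices form a subtransversal, so $T$ is a clique of $G$.
Each set of type~(i) contains a hyperedge and hence meets $T$.
Thus $T$ lies in no $N(v)$, and it is a maximal clique.
By Observation~\ref{obs:independent}, every independent set of $\HH$ therefore avoids a maximal clique of $G$, and $\tau_c^+(G)<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uct}]
We compute $F$ with the test of~\cite[Lemma~4.2]{BGMU}: a set $X$ is not a clique transversal if and only if one can choose, for each $x\in X$, a vertex outside $N(x)\cup\{x\}$ so that the chosen vertices form a clique.
Indeed, a maximal clique avoiding $X$ contains a non-neighbor of each $x\in X$, and a maximal clique containing the chosen vertices avoids $X$.
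With the adjacency matrix of $G$, trying all choices for all sets with $|X|<k$ takes time $\OO(|V|^{2k-2})$.

We have $|F|=\OO(|V|^{k-1})$.
Test the sets of type~(i) by scanning $F$, in total time $\OO(|V|^k)$, and the $\OO(|F|^2)$ sets of type~(ii) by Observation~\ref{obs:table}.
As $k\le 2k-2$, the bound follows.
\end{proof}

\section{Dual conformality in unbounded dimension}\label{sec:hard}

We now show that, under standard assumptions, the exponent in Theorem~\ref{thm:main} must grow with $k$.
In \textsc{Multicolored Clique} we are given a graph $R$ whose vertex set $W$ is partitioned into classes $W_1,\dots,W_k$, and we ask for a clique meeting every class.
This problem is {\sf NP}-complete and {\sf W[1]}-hard in $k$.
Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $g(k)|W|^{o(k)}$ for any computable function $g$ (see~\cite[Chapters~13 and~14]{Cygan}).

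\begin{theorem}\label{thm:hard}
\textsc{Dual Conformality} is {\sf co-NP}-complete, and {\sf co-W[1]}-hard when parameterized by the dimension $k$.
Unless ETH fails, it cannot be solved in time $g(k)(|V|+|E|)^{o(k)}$ for any computable function $g$.
\end{theorem}

\begin{proof}
Membership in {\sf co-NP} was shown in~\cite{BGMU}.
It also follows from Theorem~\ref{thm:char}, since $G$ and the $e_v$ can be computed in polynomial time by scanning $E$, and a violating clique is a certificate.

Take an instance of \textsc{Multicolored Clique}; we may assume that $k\ge4$.
Let $\HH$ have vertices $x_1,\dots,x_k$ and $a_w,b_w,c_w$ for $w\in W$, and the following hyperedges:
\begin{enumerate}[(H1)]
\item $\{a_w,b_w\}$ for $w\in W$;
\item $\{b_u,b_w\}$ for distinct nonadjacent $u,w\in W$;
\item $\{b_u,c_u,b_w,c_w\}$ for adjacent $u,w\in W$ in different classes;
\item $\{b_w,c_w,x_i\}$ for $1\le i\le k$ and $w\in W_i$;
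\item $\{x_1,\dots,x_k\}$.
\end{enumerate}
This hypergraph has dimension $k$ and is built in polynomial time.
It suffices to show that it is dually conformal if and only if no clique of $R$ meets every class.

We claim that the minimal transversals of $\HH$ are the sets
\[
T(K,i)=\{x_i\}\cup\{a_w: w\in K\}\cup\{b_w: w\in W\setminus K\}\cup\{c_w: w\in K\setminus W_i\},
\]
where $K$ is a possibly empty clique of $R$ and $1\le i\le k$.
Each of these sets meets all hyperedges of the five types.
None contains another, as the vertices $x_i$, $a_w$, and $b_w$ show.
It remains to find one of them inside an arbitrary transversal $T$.
The set $K=\{w: b_w\notin T\}$ is a clique by~(H2), and $a_w\in T$ for all $w\in K$ by~(H1).
By~(H3), the set $L=\{w\in K: c_w\notin T\}$ meets at most one class.
If it meets $W_i$, then $x_i\in T$ by~(H4).
If it is empty, choose $i$ with $x_i\in T$ by~(H5).
In both cases $T\supseteq T(K,i)$, which proves the claim.

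Suppose that a clique $K$ of $R$ meets every class, and let $S=\{c_w: w\in K\}$.
Any two vertices $c_u,c_w\in S$ lie in $T(K,i)$ for a class $W_i$ containing neither $u$ nor $w$.
But no set $T(K',i)$ contains $S$, since it has no vertex $c_w$ with $w\in W_i$.
So $\HH$ is not dually conformal.

Suppose now that no clique of $R$ meets every class.
Let $S$ be a clique of $G(\HH^d)$ and put $K=\{w: a_w\in S\text{ or }c_w\in S\}$.
Any two vertices of $S$ lie in a common set $T(K',j)$.
It follows that $K$ is a clique of $R$, that $b_w\notin S$ for $w\in K$, and that $S$ contains at most one of $x_1,\dots,x_k$.
If $x_i\in S$, then for the same reason $S$ has no vertex $c_w$ with $w\in W_i$.
If $S$ contains none of $x_1,\dots,x_k$, choose $i$ with $K\cap W_i=\emptyset$.
In both cases $S\subseteq T(K,i)$, so $\HH$ is dually conformal.
\end{proof}

\section{Discussion}\label{sec:discussion}

In a dually conformal hypergraph, every vertex $v$ has a hyperedge $e_v$ such that $T\cap e_v=\{v\}$ for all minimal transversals $T$ containing $v$.
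These hyperedges can be found in polynomial time in any dimension.
The only expensive step of the recognition algorithm is the search through cliques of size at most $k$, and by Theorem~\ref{thm:hard} its exponent is optimal up to a constant factor under ETH.

The hypergraphs constructed in Section~\ref{sec:hard} need not themselves be conformal, so the reduction does not settle the following case, raised in~\cite{BGMU} and studied in~\cite{BGMTU}.

\begin{question}
Does \textsc{Dual Conformality} remain {\sf co-NP}-complete when the input is the list of maximal cliques of a graph?
\end{question}

In Theorem~\ref{thm:uct}, both the construction of $F$ and the tests of type~(ii) account for the exponent $2k-2$.

\begin{question}
Can \textsc{$k$-Upper Clique Transversal} be solved in time $\OO(|V|^{k+c})$ for every fixed $k$, with $c$ independent of $k$?
\end{question}

\end{document}
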